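# The *Bellerophon* state: exact onset, full staircase, and survival past the locking threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Bellerophon state, the mean speeds of globally coupled oscillators lock to odd multiples of a base frequency while their instantaneous speeds stay different. We construct these states as exact periodic solutions of the infinite-population, frequency-weighted Kuramoto model with Lorentzian peaks of width $\Delta$ at $\pm\omega_0$. Their onset changes from subcritical to supercritical exactly at $\omega_0/\Delta=\sqrt{5/2}$. Near onset, generically, every odd plateau is present, and the $n$th has width proportional to the $n$th power of the amplitude. For well separated peaks, one connected family covers all couplings from onset to *beyond* the locking threshold $\kappa=2$, which it crosses with finite period.

---

Between incoherence and complete locking, a population of oscillators [1] can settle into phases whose order parameter never becomes stationary. Bi *et al.* [2] found such a phase in simulations with frequency-weighted coupling and named it the Bellerophon state. They computed the coupling $\kappa_f$ at which incoherence becomes unstable, and reported that the period diverges at $\kappa=2$, where the locked state appears [3].

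Xu *et al.* then derived formal amplitude equations and found subcritical standing waves for several unimodal distributions [4]. The selection of odd plateaus was explained by circle-map theory, taking a periodic mean field as given [5]; see also [6]. The weight $|\omega|$ obstructs [7] the finite-dimensional Ott–Antonsen reduction [8] that solves the ordinary bimodal model [9]. Chiba's Hopf theorem [10] concerns unweighted coupling. To our knowledge, existence of the Bellerophon state has not been proved at any coupling.

In this Letter we prove existence, both near onset and far from it. We use a periodic self-consistency equation built from fixed points of Möbius maps, an approach developed for computation by Omel'chenko [11]. Full proofs are in the *Supplementary Material*.

The model is

$$\dot\theta_i=\omega_i+\frac{\kappa|\omega_i|}{N}\sum_{j=1}^N\sin(\theta_j-\theta_i),\tag{1}$$

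with $N\to\infty$ and the frequency distribution described above. Put $\delta=\omega_0/\Delta$, and choose the time unit so that $\omega_0^2+\Delta^2=1$. Then $\Delta=(1+\delta^2)^{-1/2}$, the threshold of [2] is $\kappa_f=4\Delta$, and $|\omega|$ has density

$$G(\omega)=\frac{2\Delta}{\pi}\,\frac{\omega^2+1}{(\omega^2-1)^2+4\Delta^2\omega^2},\qquad\omega>0 .$$

We consider states symmetric under $(\theta,\omega)\to(-\theta,-\omega)$, so that the order parameter $r(t)$ is real. With $h=\kappa r$, an oscillator with $\omega>0$ obeys

$$\dot\theta=\omega\,(1-h\sin\theta).\tag{2}$$

This flow carries Poisson distributions to Poisson distributions [8]. Their mean $z$, with $|z|=1$ for a point mass, satisfies

$$\dot z=\omega\left[iz+\tfrac h2(1-z^2)\right].\tag{3}$$

Let $h$ be continuous with $h(t+\tau)=-h(t)$, and put $\Omega=\pi/\tau$. For almost every $\omega$, Eq. (3) has exactly one nonrepelling solution $z(\omega,t)$ with $|z|\le1$ and $z(\omega,t+\tau)=-z(\omega,t)$. We call $h\not\equiv0$ a *Bellerophon state* if

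$$h=\kappa\,\mathrm{Re}\,W,\qquad W(t)=\int_0^\infty G(\omega)z(\omega,t)\,d\omega .\tag{4}$$

Such an $h$ gives an exact periodic solution of the continuum limit of (1). It also has the features seen in [2]: the mean speed has plateaus in $\omega$, these occur only at odd multiples of $\Omega$, and the instantaneous speeds on a plateau differ (Sec. S1).

The first step is to resolve the onset.

**Theorem 1 (Onset).** *For every $\delta\ge0$, the Bellerophon states with $(\kappa,\Omega,h)$ near $(\kappa_f,1,0)$ form, up to time shifts, one analytic branch with parameter $a>0$. On it $h=2a\cos\Omega t+O(a^3)$ and*

$$\kappa=\kappa_f\left[1+\tfrac14\left(\delta^2-\tfrac52\right)a^2+O(a^4)\right],\qquad \Omega=1-\tfrac58a^2+O(a^4).\tag{5}$$

The onset is therefore subcritical for $\delta<\sqrt{5/2}$ and supercritical for $\delta>\sqrt{5/2}$. The tricritical point of the oscillatory instability is $(\delta,\kappa)=(\sqrt{5/2},\,4\sqrt{2/7})$. It differs from the point $\delta=\sqrt3$ singled out in [2], where $\kappa_f=2$.

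The second step concerns the staircase. Symmetry forbids even plateaus, but it does not show that the odd ones occur.

**Theorem 2 (Full staircase).** *Fix an odd $n\ge1$. For all but finitely many $\delta$, the plateau of mean speed $n\Omega$ on the branch (5) has width $\gamma_na^n[1+O(a^2)]$ with $\gamma_n>0$. Moreover, for each $\delta$ outside a countable set there is $a_0>0$ such that, for all but countably many $a\in(0,a_0)$, all odd plateaus have positive width simultaneously.*

The third step, and the main result, leaves the small-amplitude regime.

**Theorem 3 (Global existence).** *There are constants $\delta_0,c,C>0$ such that for every $\delta\ge\delta_0$ and every*

$$\kappa_f<\kappa\le 2+\frac{c}{1+\delta^2}\tag{6}$$

*there is a Bellerophon state of period at most $C/\Delta$. These states lie on one connected set issuing from the onset point.*

Thus, for well separated peaks, the family does not end at $\kappa=2$ with diverging period. It continues into a window where it coexists with the locked state.

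The cause is the slow oscillators. Near $\kappa=2$ the field resembles a square wave of height $\sqrt2$, and oscillators with $\omega\lesssim1/\tau$ cannot follow it. At the end of a half-period they reduce $|r|$ by about $G(0)(3\ln2-\pi/2)/(\sqrt2\,\tau)$. This deficit prevents the other oscillators from locking. A very narrow overshoot of $\kappa=2$ has been seen in simulations with uniform frequencies [4,7].

In conclusion, Bellerophon states are exact solutions of the infinite-population model, with an explicit onset and, generically near onset, infinitely many clusters. For large $\delta$ they fill the whole interval between incoherence and locking and extend past it. We have not proved their stability or treated finite $N$. The constant $\delta_0$ is not explicit, and global existence for smaller $\delta$ remains open.

---

## Supplementary Material

Norms are sup norms, $\langle\cdot\rangle$ is a time average, and $\hat h_1=\langle he^{-i\Omega t}\rangle$.

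### S1. The self-consistency map

Equation (3) is the equation for $z=Y_1/Y_2$, where

$$\dot Y=\frac\omega2\begin{pmatrix}i&h\\h&-i\end{pmatrix}Y.\tag{S1}$$

For real $\omega$, the map $\Phi_\omega:z(0)\mapsto-z(\tau)$ is an automorphism of the unit disc. Its matrix is $\mathrm{diag}(-i,i)$ times the propagator of (S1). The trace $\mathcal T(\omega)=\omega\tau+O(\omega^2)$ is entire and nonconstant.

Outside a discrete set of $\omega$, the map $\Phi_\omega$ is therefore elliptic ($\mathcal T^2<4$) or hyperbolic ($\mathcal T^2>4$). In both cases it has exactly one fixed point in the closed disc with $|\Phi_\omega'|\le1$. This point depends continuously on $\Phi_\omega$ and defines $z(\omega,t)$.

Rescale time by $\Omega$, and let $X$ be the space of continuous real functions with $h(t+\pi)=-h(t)$. By dominated convergence, $W$ depends continuously on $(h,\Omega)$. The bound $|\dot z|\le\omega(1+\|h\|)$ gives equicontinuity in $t$. Hence $F(h,\Omega)=\mathrm{Re}\,W$ is a continuous compact map into $X$, for $\Omega$ in compact subsets of $(0,\infty)$.

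**Plateaus.** Let $\rho(\omega)$ be the mean speed in (2). In the hyperbolic case the attracting phase advances by an odd multiple of $\pi$ in time $\tau$, so $\rho$ is an odd multiple of $\Omega$. In the elliptic case $\mathcal T^2=4\sin^2(\rho\tau/2)$, so $\rho$ is constant on no interval. This recovers the selection rule of [5].

For elliptic $\omega$, the identity $\frac d{dt}\ln(1-|z|^2)=-\omega h\,\mathrm{Re}\,z$ gives $\langle h\,\mathrm{Re}\,z\rangle=0$. If no $\omega$ were hyperbolic, (4) would give $\langle h^2\rangle=0$. So every Bellerophon state has a plateau. At a zero of $h$ we have $\dot\theta=\omega$, so different oscillators on a plateau have different instantaneous speeds.

**Complex frequencies.** Suppose $\|h\|<1$ and $\mathrm{Im}\,\omega>0$. On the unit circle,

$$\tfrac d{dt}|z|^2=-2\,\mathrm{Im}\,\omega\,(1-h\,\mathrm{Im}\,z)<0.$$

Thus $\Phi_\omega$ has a unique, attracting fixed point in the disc. This extends $z(\omega,t)$ to a bounded holomorphic function in the upper half-plane. The function $y=-iz$ satisfies

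$$y=\mathcal R_\omega\left[\tfrac h2(1+y^2)\right],\qquad \mathcal R_\omega f(t)=-i\omega\int_0^\infty e^{i\omega\sigma}f(t-\sigma)\,d\sigma .\tag{S2}$$

Here $\mathcal R_\omega e^{i\nu t}=\frac{\omega}{\omega-\nu}e^{i\nu t}$ and $\|\mathcal R_\omega\|\le|\omega|/\mathrm{Im}\,\omega$.

Rotate the integral (4) onto a ray in the first quadrant below the pole $\omega_*=\omega_0+i\Delta$ of $G$. On this ray, iteration of (S2) converges uniformly for small $h$. After the substitution $\omega=\Omega x$, the parameters $\Omega$ and $\Delta$ enter only through $\Omega G(\Omega x)$. So $F$ is analytic near $h=0$, jointly in $h,\Omega,\Delta$, and it is odd in $h$.

For $\Delta\le1/2$ we can also rotate onto the imaginary axis, which gives

$$W=z_*-\int_0^\infty G(i\sigma)\,y(i\sigma,t)\,d\sigma,\qquad z_*=z(\omega_*,t).\tag{S3}$$

We have $\int_0^\infty|G(i\sigma)|\,d\sigma\le2\Delta$, and (S2) gives $|y(i\sigma,t)|\le\|h\|$. Therefore

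$$\|W-z_*\|\le2\Delta\|h\|.\tag{S4}$$

### S2. Proof of Theorem 1

Define

$$w(u)=e^uG(e^u)=\frac\Delta\pi\,\frac{\cosh u}{\sinh^2u+\Delta^2}.$$

This function is even and strictly decreasing in $|u|$. By (S2), the compact operator $L_\Omega=D_hF(0,\Omega)$ multiplies the $n$th harmonic, $n>0$, by $\Gamma(n\Omega)$, where

$$\Gamma(\nu)=\frac i4\int_+\frac{w(\ln\nu+u)}{\sinh u}\,du .$$

The subscript $\pm$ means that the path passes above or below the pole on the real axis. Hence

$$\mathrm{Re}\,\Gamma(\nu)=\frac\pi4w(\ln\nu),\qquad \mathrm{Im}\,\Gamma(\nu)=\frac14\int_0^\infty\frac{w(\ln\nu+u)-w(\ln\nu-u)}{\sinh u}\,du .$$

It follows that:

- $\Gamma(\nu)$ is real only at $\nu=1$, where $\Gamma(1)=1/\kappa_f$;
- $\Gamma'(1)=iI/4$, with $I=\int w'(u)\,du/\sinh u<0$;
- $\mathrm{Re}\,\Gamma(n)<1/\kappa_f$ for $n\ge3$.

Let $Q$ remove the harmonics $\pm1$. Write $h=a(2\cos t+v)$ with $v\in QX$. Put $\mathcal F=F(h,\Omega)/a$, extended to $a=0$ by $L_\Omega(2\cos t+v)$. Then (4) becomes

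$$v=\kappa Q\mathcal F,\qquad \kappa\hat{\mathcal F}_1=1.\tag{S5}$$

By the three properties above, the only solution at $a=0$ is $(\kappa,\Omega,v)=(\kappa_f,1,0)$, and the derivative with respect to $(\kappa,\Omega,v)$ is invertible there. The implicit function theorem gives an analytic branch, even in $a$.

Since $1-\kappa_fL_1$ is invertible on $QX$, every nearby solution of (4) satisfies $Qh=O(|\hat h_1|^3)$. After a time shift it therefore lies on this branch.

To find the coefficients, put $p=\omega/(\omega-1)$ and $q=\omega/(\omega+1)$. At $\Omega=1$, the first-order term of $y$ is $\frac a2(pe^{it}+qe^{-it})$. The cubic terms at $e^{it}$ and $e^{-it}$ are $\frac{a^3}8(p^3+2p^2q)$ and $\frac{a^3}8(q^3+2pq^2)$. Taking the real part of $W$ conjugates the second of these and reflects its path. Thus

$$\frac1\kappa=\Gamma(\Omega)+\frac{ia^2}{16}S+O(a^4),$$

$$S=\int_+G\,(p^3+2p^2q)\,d\omega-\int_-G\,(q^3+2pq^2)\,d\omega .$$

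Moving the second path above $\omega=1$ adds $-i\pi G(1)=-i/\Delta$ to $S$. With $\omega=e^u$ we have $p-q=1/\sinh u$ and $p+q=2pq=1+\coth u$. Therefore

$$S=\int_+w(u)\,\frac{\coth^2u+\frac52\coth u+\frac32}{\sinh u}\,du-\frac i\Delta .$$

The middle term integrates by parts to $\frac52I$. In the other two terms put $\xi=\sinh u$ and take the residue at $\xi=i\Delta$:

$$\int_+\frac{\Delta}{\pi(\xi^2+\Delta^2)}\left(\frac1{\xi^3}+\frac5{2\xi}\right)d\xi=\frac i{\Delta^3}-\frac{5i}{2\Delta}.$$

Since $\Delta^{-2}=1+\delta^2$, we obtain $S=\frac52I+\frac i\Delta\left(\delta^2-\frac52\right)$. The real and imaginary parts of the equation for $1/\kappa$ now give (5). ∎

### S3. Proof of Theorem 2

We treat the plateaus as spectral gaps, adapting the classical arguments for Hill's equation [12,13]. The new point is that the self-consistent field gives a nonzero leading coefficient for each gap.

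**Leading harmonics.** By induction in (S2) and (S5), the coefficient of $a^n$ in $h$ or $y$ is a trigonometric polynomial of degree at most $n$, and it vanishes for even $n$. Let $H_n$ and $y_n(\omega)$ be the coefficients of $a^ne^{int}$, so that $H_1=1$. Then

$$y_n=\frac{\omega}{2(\omega-n)}\Big(H_n+\sum_{j+k+l=n}H_jy_ky_l\Big).\tag{S6}$$

Each $H_n$ is analytic in $\Delta\in(0,1]$, including the endpoint. For $\Delta\le1/2$, Eq. (S3) and the symmetry $\overline{y(\omega,t)}=y(-\bar\omega,t)$ give

$$H_n=4\Delta\left[\tfrac i2y_n(\omega_*)-\tfrac i2y_n(-\bar\omega_*)-\int_0^\infty G(i\sigma)y_n(i\sigma)\,d\sigma\right].$$

Set $K_n=\Delta^{(n-1)/2}H_n$ and $V_n=\Delta^{(n+1)/2}y_n(\omega_*)$, and let $\Delta\to0$. We show by induction that these converge. First, $K_1=1$ and $V_1\to1/(2i)$.

For $\mathrm{Re}\,\omega\le0$ we have $|\omega/(\omega-n)|\le1$. If the lower $K_j$ are bounded, (S6) gives $\Delta^{(n-1)/2}y_n(\omega)=O(1+|K_n|)$ uniformly there. Hence

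$$K_n=2iV_n+O\big(\Delta(1+|K_n|)\big),\qquad V_n=\frac{\omega_*}{2(\omega_*-n)}\Big(\Delta K_n+\sum K_jV_kV_l\Big).$$

So $K_n$ and $V_n$ converge, and for $n\ge3$ the limits satisfy

$$K_n=\frac i{4(n-1)}\sum_{j+k+l=n}K_jK_kK_l .$$

By induction, the limit of $K_n$ is $i^{(n-1)/2}$ times a positive number. In particular, $|H_n|\asymp\Delta^{-(n-1)/2}$.

**Widths.** Put $x=\omega/\Omega$. Near $x=n$, the zeros of $\mathcal T^2-4$ are the eigenvalues of

$$\mathcal DY=x\,\mathcal BY,\qquad \mathcal D=\mathrm{diag}(-2i\partial_t,\,2i\partial_t),\qquad \mathcal B=\begin{pmatrix}1&-ih\\ih&1\end{pmatrix},\tag{S7}$$

with $Y_1(t+\pi)=i^nY_1(t)$ and $Y_2(t+\pi)=i^{-n}Y_2(t)$. At $a=0$ the eigenvalue $n$ is double, with eigenfunctions $(e^{int/2},0)$ and $(0,e^{-int/2})$.

Eliminate all other Fourier modes by a Neumann series. This leaves a Hermitian $2\times2$ matrix, whose diagonal entries are equal by the symmetry $(Y_1,Y_2)\to(\bar Y_2,\bar Y_1)$. Its determinant vanishes when

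$$x-n+\alpha(x,a)=\pm|\beta(x,a)|,$$

where $\alpha=O(a^2)$ and $\beta$ are analytic.

The off-diagonal entry $\beta$ is odd in $h$, and each of its terms must shift the harmonic by $n$. Thus $\beta=a^n\beta_n(x)+O(a^{n+2})$, with

$$|\beta_n(n)|=n\,|H_n+P_n|.$$

Here $P_n$ is a linear combination, with coefficients independent of $\Delta$, of products $H_{n_1}\cdots H_{n_k}$ with $k\ge3$ and $\sum n_j=n$. Hence $P_n=O(\Delta^{-(n-3)/2})$, and $H_n+P_n\ne0$ for small $\Delta$. By analyticity, $H_n+P_n$ has only finitely many zeros in $(0,1]$.

Away from these zeros, the two eigenvalues differ by $2|\beta_n(n)|a^n[1+O(a^2)]$. By Rouché's theorem they are simple zeros of $\mathcal T^2-4$, which is therefore positive between them. For $\|h\|<1$ the function $\rho$ is nondecreasing, so this interval is the whole plateau. This proves the first claim.

**All plateaus at once.** Choose $a_0$ so that the branch is analytic and $\|h\|<1$ for $|a|<a_0$. Then $\mathcal B$ is positive, and the numbers $1/x$ are eigenvalues of the compact self-adjoint family $\mathcal B^{1/2}\mathcal D^{-1}\mathcal B^{1/2}$, which is analytic in $a$.

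By Rellich's theorem [14], the two eigenvalues issuing from $n$ continue analytically over $|a|<a_0$. (By the min–max principle they cannot escape to infinity.) Along them $\rho=n\Omega$, by continuity. Their difference is analytic and not identically zero, so it vanishes at only countably many $a$. A union over $n$ finishes the proof. ∎

### S4. Proof of Theorem 3

We return to the unscaled time, and take $\Delta$ sufficiently small throughout. We say that $W$ *winds once* if it never vanishes and its argument increases by $\pi$ in time $\tau$.

**Lemma 1 (Weak coupling).** *There is $\kappa_1\in(0,1/4]$ with the following property. For every Bellerophon state with $0<\kappa\le\kappa_1$ and $\frac12\le\Omega\le2$, we have $\frac12<\Omega<2$, $W$ winds once, and $\|h\|=O(|\hat h_1|)$. If $\kappa=\kappa_1$, then $|W|\ge1-O(\Delta)$.*

*Proof.* Put $m=\|z_*\|$ and $\epsilon=\Delta+\kappa$. Since $\|h\|\le\kappa<1$, (S4) applies and gives $\|h\|\le2\kappa m$. Also $\omega_*=1+O(\Delta)$, so (3) gives $\dot z_*=iz_*+O(\epsilon m)$.

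Start from a time $t_0$ with $|z_*(t_0)|=m$. For $0\le t\le\tau\le2\pi$, both $z_*(t_0+t)$ and $W(t_0+t)$ equal $z_*(t_0)e^{it}+O(\epsilon m)$. Antiperiodicity then forces $\tau=\pi+O(\epsilon)$. The first three claims follow if $\kappa_1$ is small.

Let $\varphi=\arg z_*$ and $E=1-|z_*|^2\ge0$. Equations (3) and (S4) give

$$\tfrac d{dt}\ln|z_*|=\tfrac\kappa2E\cos^2\varphi+O(\Delta).$$

Averaging yields $\kappa\langle E\cos^2\varphi\rangle=O(\Delta)$. The same equation then shows that $E$ has total variation $O(\Delta)$ over a period. Since $\langle\cos^2\varphi\rangle\ge1/4$, we get $E=O(\Delta/\kappa)$. Now apply (S4). ∎

From here on $\kappa_1$ is fixed, and constants may depend on it.

**Lemma 2 (Strong coupling).** *There is $\eta>0$ with the following property. For every Bellerophon state with $\kappa_1\le\kappa\le3$ and $\min|W|\ge1-\eta$, there is a phase $\psi(t)$ such that, uniformly in $\tau$,*

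$$W=e^{i\psi}+O(\Delta^{1/2}),\qquad\dot\psi=1-\tfrac\kappa2\sin2\psi+O(\Delta^{1/4}).\tag{S8}$$

*If $W$ also winds once, then $\tau\ge1$ and $\|h\|=O(|\hat h_1|)$.*

*Proof.* Let $B=\{|\omega-1|\le\sqrt\Delta\}$. Its complement has mass $O(\sqrt\Delta)$. Assume $\sqrt\Delta\le\eta$, and put $\psi=\arg\int_BGz\,d\omega$.

The mean of $|e^{i\theta}-e^{i\psi}|^2$ over the oscillators in $B$ is $O(\eta)$. Averaging (2) over them gives

$$W=e^{i\psi}+O(\eta),\qquad\dot\psi=1-h\sin\psi+O(\sqrt\eta).\tag{S9}$$

For small $\eta$ we thus have $|\dot\psi|\le3$ always, and $\dot\psi\ge0.4$ whenever $|\cos\psi|\le1/6$. Passages through the latter region last less than $1$ and are separated by more than $0.9$. Consequently,

$$\int_t^{t+3}h\cos\psi\,dt'\ge\kappa_1/50\qquad\text{for all }t.$$

So the equation $\dot\phi=-(h\cos\psi+e(t))\phi$ is uniformly exponentially stable whenever $\|e\|\le\kappa_1/300$.

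For $\omega\in B$ and a solution $\theta$ of (2), the difference $\phi=\theta-\psi$ obeys

$$\dot\phi=-\big(h\cos\psi+O(\phi)\big)\phi+O(\sqrt\eta).$$

If $\eta$ is small, all solutions with $|\phi(0)|\le\sqrt\eta$ therefore keep $\phi=O(\sqrt\eta)$ for $t\ge0$, and they approach one another exponentially. Hence $\Phi_\omega$ is not elliptic.

For almost every $\omega\in B$, then, $z(\omega,t)=e^{i\theta_\omega(t)}$ is the attracting solution. By periodicity, $\theta_\omega-\psi=O(\sqrt\eta)$ at all times. For two such frequencies, the bounded function $\phi=\theta_\omega-\theta_{\omega'}$ satisfies

$$\dot\phi=-\big(h\cos\psi+O(\sqrt\eta)\big)\phi+O(\sqrt\Delta),$$

so $\phi=O(\sqrt\Delta)$. Thus $|W|\ge1-O(\sqrt\Delta)$. Repeating (S9) with this improved bound gives (S8).

If $W$ winds once, then $\tau\ge\pi/3$. Shift time so that

$$\psi(0)=-\pi/2,\qquad\psi(\tau)=\pi/2.\tag{S10}$$

These two levels can be crossed only upward, so $\cos\psi>0$ on $(0,\tau)$. Moreover, $\cos\psi\ge1/6$ on a subinterval of length at least $\tau/3$. Hence $\tau^{-1}\int_0^\tau h\sin\Omega t\,dt$ is bounded below by a positive constant, while $\|h\|\le3$. ∎

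**Lemma 3 (Period barrier).** *There are $M,c>0$ such that no state as in Lemma 2, with $W$ winding once, has both $\tau=M/\Delta$ and $\kappa\le2+c\Delta^2$.*

*Proof.* **(a) Response to a square wave.** Let $z_\square(x,s)$ be the response at frequency $x$ to the field with half-period $1$ that equals $\sqrt2$ on $0<s<1$. The propagator of (S1) on this interval is

$$\cosh\tfrac x2+\sinh\tfrac x2\begin{pmatrix}i&\sqrt2\\\sqrt2&-i\end{pmatrix}.$$

Antiperiodicity shows that $\zeta=z_\square(x,1)$ solves

$$\zeta+1/\zeta=\sqrt2\coth(x/2).$$

Define $x_0$ by $\sinh(x_0/2)=1$. For $x<x_0$ we have $\zeta\in(0,1)$ and $dx/d\zeta=2\sqrt2(1-\zeta^2)/(1+\zeta^4)$. For $x>x_0$ we have $|\zeta|=1$, and the attracting root has $\mathrm{Im}\,\zeta>0$. Therefore

$$\int_0^{x_0}(\sqrt2-2\zeta)\,dx=\sqrt2\left(x_0-\tfrac\pi2+\ln2\right),$$

$$\int_{x_0}^\infty(\sqrt2-2\,\mathrm{Re}\,\zeta)\,dx=\sqrt2\,(2\ln2-x_0).$$

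Define

$$d_M(s)=\int_0^M\big(\sqrt2-2\,\mathrm{Re}\,z_\square(x,s)\big)\,dx .$$

As $x\to\infty$, $z_\square(x,0)\to-e^{i\pi/4}$. This point lies in the basin of the stable equilibrium $e^{i\pi/4}$, so $z_\square(x,s)=e^{i\pi/4}+O(e^{-xs})$. Hence $d_M$ converges uniformly on $[\frac12,1]$ to a continuous function $d_\infty$, with

$$d_\infty(1)=\sqrt2\,\big(3\ln2-\pi/2\big)>0 .$$

We may therefore fix $\frac12<s_1<s_2<1$ and $d_0>0$ such that $d_M\ge d_0$ on $[s_1,s_2]$ for all large $M$.

**(b) A test function.** Define $\Lambda$ by

$$\Lambda(\pi/4)=0,\qquad\Lambda'(\theta)=\frac1{\max(\sin\theta,1/3)}-b(\theta).$$

Here $b\ge0$ is continuous, supported where $\sin\theta\ge0.9$, and normalized so that $\Lambda$ is $2\pi$-periodic. We claim that for some $c_1>0$, all $\theta$, and all $h\ge1.2$,

$$\Lambda'(\theta)(1-h\sin\theta)-(2\cos\theta-h)\ge c_1\Lambda(\theta)^2.\tag{S11}$$

The term containing $b$ is nonnegative. Where $\sin\theta\le1/3$, the left side is at least $1$. Where $\sin\theta\ge1/3$, it is at least $(1-\sin2\theta)/\sin\theta$, which vanishes there only at $\pi/4$, and quadratically. This proves (S11).

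**(c) Blow-up.** Fix a large $M$ and put $c=d_0/(2\pi M)$. Suppose that states as in the lemma exist along a sequence $\Delta\to0$, and normalize them by (S10).

Since $\tau\to\infty$, (S8) forces $\kappa\to2$. For each $\epsilon>0$, $\dot\psi$ is then bounded below by a positive constant on $[0,\tau]$ wherever $|\psi-\pi/4|\ge\epsilon$. So $|\psi-\pi/4|\le\epsilon$ outside two end intervals of bounded length. Hence $h(\tau s)\to\sqrt2$ boundedly, and locally uniformly on $0<s<1$.

By continuity of the fixed point, $z(x/\tau,\tau s)\to z_\square(x,s)$ uniformly in $s$, for almost every $x$. On $\omega\le\Delta=M/\tau$ we have $G=(2\Delta/\pi)(1+o(1))$. Therefore, uniformly for $s=t/\tau\in[s_1,s_2]$,

$$\int_0^\Delta G\,(h-2\,\mathrm{Re}\,z)\,d\omega=\frac{2\Delta^2}{\pi M}\big[d_M(s)+o(1)\big].\tag{S12}$$

Let $\ell(\omega,t)$ be the mean of $\Lambda(\theta)$ over the oscillators of frequency $\omega$. By (2), (S11) and Jensen's inequality, on this time interval

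$$\dot\ell/\omega\ge2\,\mathrm{Re}\,z-h+c_1\ell^2.$$

Put $J(t)=\int_\Delta^\infty G\,\ell\,d\omega/\omega$, which is a $C^1$ function. Since $G=O(\Delta)$ on $(0,\frac12]$, the integral $\int_\Delta^\infty G\,\omega^{-2}d\omega$ is bounded by an absolute constant. Cauchy–Schwarz then gives $c_1\int_\Delta^\infty G\ell^2\,d\omega\ge c_2J^2$, with $c_2>0$ independent of $M$ and $\Delta$.

By self-consistency and $0<r\le1$,

$$\int_0^\infty G\,(2\,\mathrm{Re}\,z-h)\,d\omega=(2-\kappa)\,r\ge-c\Delta^2.$$

Combining this with (S12) yields, for small $\Delta$,

$$\dot J\ge c_2J^2+\frac{d_0\Delta^2}{\pi M}\qquad\text{on }[s_1\tau,\,s_2\tau].$$

No finite function satisfies this inequality for longer than $\pi^{3/2}\sqrt{M/(c_2d_0)}\,/\Delta$. The interval has length $(s_2-s_1)M/\Delta$, which is greater if $M$ was chosen large enough. This is a contradiction. ∎

**Continuation.** We use the Leray–Schauder principle [15] in the following form. Consider an equation of the type identity minus a compact map, posed on an open set and depending continuously on $a\ge0$. If it has exactly one solution at $a=0$, and that solution has nonzero index, then the connected component of solutions through it is not compact.

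Let $\kappa_+=2+c\Delta^2$. By Secs. S1 and S2, the principle applies to (S5) on the set $\{\kappa<\kappa_+,\ \Omega>0\}$. Call a solution of (S5) *admissible* if either

1. $0<\kappa\le\kappa_1$ and $\frac12<\Omega<2$; or
2. $\kappa_1\le\kappa\le\kappa_+$, $\min|W|>1-\eta$, $W$ winds once, and $\tau<M/\Delta$.

The onset point is admissible. At $\kappa=\kappa_1$ the two conditions are equivalent, by Lemma 1 and (S8). The admissible solutions therefore form a relatively open subset of the solutions with $\kappa\le\kappa_+$.

This subset is also closed. The value $\kappa=0$ is excluded by (S5), and Lemmas 1–3 exclude equality in the other strict inequalities. On it, $\Omega$ stays in a compact subset of $(0,\infty)$ and $a\le3$. Also $v$ is bounded, because $\|h\|=O(|\hat h_1|)$. Since $\mathcal F$ is a compact map, the admissible set is compact.

The component through the onset point lies in this compact set but is not itself compact. Its closure must therefore reach $\kappa=\kappa_+$. By connectedness it takes every value of $\kappa$ in (6). At these values $a>0$, so the solutions are Bellerophon states, and their periods satisfy $2\tau\le2M/\Delta$. ∎
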